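# A short proof of the Bourgain–Goldstein localization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an analytic quasi-periodic Schrödinger operator on $\mathbb Z$, with any number of frequencies and any fixed phase, has Anderson localization wherever its Lyapunov exponent is positive, for almost every frequency vector. The proof uses no semi-algebraic sets, no large deviation theorem in the phase, and no Green's functions. Resonances are eliminated by applying one elementary lemma on holomorphic maps three times in the frequency variable.

## 1. Introduction

Let $v$ be a real-valued analytic function on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and define an operator on $\ell^2(\mathbb Z)$ by
$$(H(\omega)\psi)(k)=\psi(k+1)+\psi(k-1)+v(k\omega)\psi(k).$$
Any other fixed phase is obtained by translating $v$. Put
$$M_n(\omega,\theta,E)=\prod_{k=n}^{1}\begin{pmatrix}E-v(\theta+k\omega)&-1\\1&0\end{pmatrix},\qquad S_n(\omega,E)=\max_{\theta\in\mathbb T^d}\|M_n(\omega,\theta,E)\|.$$
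By subadditivity, the limits
$$L(\omega,E)=\lim\frac1n\int_{\mathbb T^d}\log\|M_n\|\,d\theta,\qquad \gamma(\omega,E)=\lim\frac1n\log S_n$$
exist. The first is the Lyapunov exponent, and clearly $\gamma\ge L$.

**Theorem 1.** *Let $d\ge1$. For almost every $\omega\in\mathbb T^d$ the following holds. If $E\in\operatorname{spec}H(\omega)$, $L(\omega,E)>0$, and $\psi\ne0$ is a polynomially bounded solution of $H(\omega)\psi=E\psi$, then*
$$\lim_{|k|\to\infty}\frac{\log(|\psi(k)|+|\psi(k+1)|)}{|k|}=-\gamma(\omega,E)\le -L(\omega,E).$$
*Consequently $H(\omega)$ has pure point spectrum in $\{E:L(\omega,E)>0\}$, with exponentially decaying eigenfunctions.*

The last sentence follows from the first part by Shnol's theorem: *for spectrally almost every $E$ there is a nonzero polynomially bounded solution* (see [S, Theorem 2.1]). This is the only result we quote beyond textbook analysis.

### Previous work

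After Jitomirskaya's work on the almost Mathieu operator [J], Bourgain and Goldstein [BG, Theorem 1] proved localization for almost every $\omega$ when $d\le2$, $v$ is a trigonometric polynomial, and $L>0$ everywhere. Theorem 1 contains their theorem.

Bourgain's book [B1] treats analytic $v$ and all $d$, and gives the simplest earlier proof that I know. See also the notes [S]. That proof needs:

- a large deviation theorem and a uniform upper bound for $\log\|M_n\|$;
- Green's function estimates;
- complexity bounds for semi-algebraic sets and their projections;
- the "steep planes" lemma ([BGS], [B1, Lemma 9.9]), which rests on the Yomdin–Gromov parametrization.

The method of resultants [GS2, GSV] gives finer, finite-volume information. It uses large deviations, the avalanche principle, Weierstrass preparation and, for $d>1$, semi-algebraic elimination as well. The recent fixed-frequency theorems [CSZ, WYZ] require large coupling and do not contain Theorem 1.

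### What is new

The contribution is the proof. It is the same for every $d$ and needs none of the four ingredients listed above. It has two main ideas.

First, we compare $\|M_n\|$ with its maximum $S_n$ instead of its logarithmic mean. The upper bound then holds by definition, and the lower bound holds at one phase.

Second, near most real frequencies, each finite-volume eigenvalue $E_j(\omega)$ is holomorphic on a complex ball of polynomial size. On a smaller such ball, the function $M_n(\omega,\cdot,E_j(\omega))$ is nearly independent of $\omega$. We can therefore estimate $\omega\mapsto M_n(\omega,\ell\omega,E_j(\omega))$ directly as a holomorphic map.

Several ideas are borrowed. The outline of approximating $E$ by a finite-volume eigenvalue and then removing frequencies comes from [BG], as does the use of almost invariance. Lemma 2(i) is a form of Cartan's estimate. Goldstein and Schlag combined that estimate with almost invariance in [GS1], and with the slow and fast variables $\omega,\ell\omega$ in [GS2]. Inequality (5) is a matrix version of the Cramer's rule bounds of [J, BG].

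The appendix is not needed for Theorem 1. It uses the same tools to prove the second theorem of [BG], on positivity of $L$ at large coupling. It also shows that $\gamma=L$ in Theorem 1, a special case of [F].

**Notation.** $B(a,R)$ is the open Euclidean ball in $\mathbb C^d$, and $\operatorname{mes}$ is outer Lebesgue measure on $\mathbb R^d$. Unless stated otherwise, constants $C,c>0$ depend only on $v$ and $d$. We use the following *covering principle*:

> If $X\subset[0,1]^d$, $r\le 1$, and $\operatorname{mes}(X\cap B(x,r))\le\eta r^d$ for every $x\in X$, then $\operatorname{mes}X\le C\eta$.

To see this, cover $X$ by the balls centred at a maximal $r$-separated subset of $X$.

## 2. A lemma on holomorphic maps

**Lemma 2.** *Let $a\in\mathbb R^d$, $K\ge1$ and $0<\varepsilon\le\frac18$. Let $F$ be a holomorphic map from $B(a,4R)$ to a Banach space, with $F(a)\ne0$ and $\|F\|\le e^K\|F(a)\|$. Then, with $C=C(d)$:*

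(i) *All real $x\in B(a,R)$ outside a set of measure at most $C\varepsilon R^d$ satisfy*
$$\|F(x)\|\ge\varepsilon^{5K}\|F(a)\|.$$

(ii) *All real $x\in B(a,R)$ outside a set of measure at most $CK\varepsilon R^d$ satisfy*
$$\|F(z)-F(x)\|\le\tfrac12\|F(x)\|\quad\text{for all }z\in B(x,\varepsilon^5R).$$

*Proof.* Normalize $a=0$, $R=1$ and $\|F(0)\|=1$, and let $\Omega$ be the real unit ball. Put
$$\rho=\varepsilon^4,\qquad T=5K\log\tfrac1\varepsilon,\qquad u=\max(\log\|F\|,-T),\qquad u^*(x)=\sup_{B(x,\rho)}u.$$
The function $u$ is continuous and plurisubharmonic, and $|u|\le T$.

Let $x\in\Omega$. By the three-circles theorem on complex lines through $x$, $\sup_{B(x,t)}u$ is convex in $\log t$. It is at least $0$ at $t=1$ and at most $K$ at $t=e$. Hence
$$u^*(x)\ge-K\log\tfrac1\rho\ge K-T.$$
If $u^*(x)-u(x)<K$, then $u(x)>-T$, which gives the inequality in (i). If $u^*(x)-u(x)<1$, then moreover $\|F\|\le e\|F(x)\|$ on $B(x,\rho)$. The Schwarz lemma then gives the inequality in (ii), since $(e+1)\varepsilon<\frac12$.

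Since $T\rho^{1/3}\le CK\varepsilon$, both measure bounds follow by Markov's inequality from
$$\int_\Omega(u^*-u)\,dx\le CT\rho^{1/3}.\tag{1}$$

To prove (1), let $U(z)=\int_\Omega u(x+z)\,dx$ for $|z|<3$. This function is plurisubharmonic and bounded by $CT$. It is $CT$-Lipschitz in real directions, because a real shift only translates $\Omega$.

Fix a real unit vector $y$. On the boundary of the upper half of the unit disc,
$$U(\zeta y)-U(0)\le CT|\zeta|\le 2CT\operatorname{Re}\sqrt{-i\zeta}.$$
The left side is subharmonic and the right side is harmonic, so the outer inequality also holds inside. Taking $\zeta$ imaginary and then shifting in a real direction, we get
$$U(z)\le U(0)+CT|z|^{1/2}\qquad(|z|\le1).$$

Let $s=\rho^{2/3}$. For $w\in B(x,\rho)$, the value $u(w)$ is at most the mean of $u$ over $B(w,s)$. That mean differs from the mean over $B(x,s)$ by at most $CT\rho/s$. Take the supremum over $w$ and integrate over $x\in\Omega$:
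$$\int_\Omega u^*\le\sup_{|z|<s}U(z)+CT\rho/s\le U(0)+CT\rho^{1/3}.$$
This is (1). ∎

## 3. Elementary facts

**Transfer matrices.** Fix $h>0$ such that $v$ is holomorphic near $\{|\operatorname{Im}\theta|\le2h\}$. Let $\kappa=2+\sup|v|$, the supremum being over this strip. Suppose $|E|\le\kappa$, $|\operatorname{Im}\theta|\le h$ and $|\operatorname{Im}\omega|\le h/n$. Since $\det M_n=1$,
$$1\le\|M_n\|=\|M_n^{-1}\|\le e^{Cn},\qquad\|\partial_EM_n\|\le e^{Cn}.\tag{2}$$
Apply the three-lines theorem to $\zeta\mapsto M_n(\omega,x+\zeta y,E)$ on $0\le\operatorname{Im}\zeta\le h$, with $x,y$ real and $|y|=1$. As $S_n\ge1$, it gives
$$\|M_n(\omega,\theta,E)\|\le S_n(\omega,E)\,e^{Cn|\operatorname{Im}\theta|}.\tag{3}$$
For real $\omega,\theta$ and $k\ge1$, the identity $M_n(\theta+k\omega)M_k(\theta)=M_k(\theta+n\omega)M_n(\theta)$ gives almost invariance:
$$\|M_n(\omega,\theta+k\omega,E)\|\le e^{Ck}\|M_n(\omega,\theta,E)\|.\tag{4}$$

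**A matrix inequality.** For $P,Q\in SL_2(\mathbb R)$ and $w\in\mathbb R^2$,
$$\|QP\|\,|w|\le\|P\|\,|Qw|+\|Q\|\,|P^{-1}w|.\tag{5}$$
Indeed, let $|w|=1$ and let $J$ be rotation by $\pi/2$. Then
$$QP=(Qw)(P^{\mathsf T}w)^{\mathsf T}+(QJw)(P^{\mathsf T}Jw)^{\mathsf T},\qquad P^{\mathsf T}J=JP^{-1}.$$

**Density of orbits.** Call $\omega$ Diophantine with exponent $\beta$ if $\operatorname{dist}(q\cdot\omega,\mathbb Z)\ge c_\omega|q|^{-\beta}$ for all $q\in\mathbb Z^d\setminus\{0\}$. Then any $N$ consecutive multiples of $\omega$ are $C_\omega N^{-1/(d+\beta)}$-dense in $\mathbb T^d$.

To see this, let $\phi$ be a smooth bump of integral $1$, rescaled to a given ball of radius $r$. Then $|\hat\phi(q)|\le C_\beta(1+r|q|)^{-d-\beta-1}$. Summing geometric series gives
$$\sum_k\phi(k\omega)\ge N-C_\omega\sum_{q\ne0}|q|^\beta|\hat\phi(q)|\ge N-C_\omega r^{-d-\beta}.$$
So the orbit segment meets the ball once $N>C_\omega r^{-d-\beta}$.

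Almost every $\omega$ is Diophantine with $\beta=d+1$. Since $2d+1<4d$, almost every $\omega$ has the following property for all large $N$:

> $(D_N)$ Any $N$ consecutive multiples of $\omega$ are $N^{-1/(4d)}$-dense in $\mathbb T^d$.

## 4. Elimination of resonances

Let $H_I(\omega)$ be the restriction of the matrix $H(\omega)$ to a finite interval $I\subset\mathbb Z$. Put
$$m=m(n)=n^{9d},\qquad\sigma=\frac1{8d}.$$
The exponents have not been optimized.

**Proposition 3.** *There is a constant $C_1$ such that the following holds for almost every $\omega$ and all $n\ge n_0(\omega)$. If $I\subset[-m,m]$ is an interval, $E$ is an eigenvalue of $H_I(\omega)$, and $\ell$ is an integer with $|\ell|\ge m^{80}$, then*
$$\|M_n(\omega,\ell\omega,E)\|\ge|\ell|^{-C_1n^{1-\sigma}}S_n(\omega,E).\tag{6}$$

*Proof.* Fix a large $n$, an interval $I$ and an index $j$. For real $\omega$, let $E_j(\omega)$ be the $j$-th smallest eigenvalue of $H_I(\omega)$. Put $N=\lceil\sqrt n\,\rceil$.

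Consider the $\omega\in[0,1]^d$ that satisfy $(D_N)$ but violate (6) for $E=E_j(\omega)$ and some $|\ell|\ge m^{80}$. We show that they form a set of measure $O(m^{-5})$. There are $O(m^3)$ pairs $(I,j)$, so the Borel–Cantelli lemma then finishes the proof.

**Step 1: $E_j$ is holomorphic near most frequencies.** For $|\operatorname{Im}\omega|<h/m$ we have $\|H_I(\omega)\|\le\kappa$. In this region the discriminant of the characteristic polynomial,
$$\Delta(\omega)=\prod_{i<k}(E_i-E_k)^2=\det\big(\operatorname{tr}H_I(\omega)^{i+k}\big)_{0\le i,k<|I|},$$
is holomorphic and bounded by $e^{Cm^2}$. The second equality is Vandermonde's formula.

For real $\omega$ we have $\Delta(\omega)\ge1$. Indeed, $\Delta$ is then the Gram determinant of $1,H_I,\dots,H_I^{|I|-1}$ in the Hilbert–Schmidt inner product. The $(1,i+1)$ entry equals $1$ in $H_I^i$ and $0$ in all lower powers. So each power is at distance at least $1$ from the span of the lower ones.

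Apply Lemma 2(ii) to $\Delta$ about every real point, with
$$R=m^{-5},\qquad K=Cm^2,\qquad\varepsilon=m^{-7}.$$
By the covering principle, the set $Y$ of $x\in[0,1]^d$ for which $\Delta$ has a zero in $B(x,m^{-40})$ has measure $O(m^{-5})$.

For $x\in[0,1]^d\setminus Y$, the eigenvalues are simple throughout this simply connected ball, so they are holomorphic functions there. At real points they are real and distinct, so they keep their order. Thus $E_j$ extends holomorphically to $B(x,m^{-40})$, with $|E_j|\le\kappa$.

**Step 2: the transfer matrix varies slowly near most frequencies.** Consider
$$F(\omega)=M_n(\omega,\,\cdot\,,E_j(\omega))\in C(\mathbb T^d,\mathbb C^{2\times2}),\qquad\|F(\omega)\|=S_n(\omega,E_j(\omega)).$$
This map is holomorphic on each ball from Step 1, and $1\le\|F\|\le e^{Cn}$ there by (2).

Call a real point $x$ *stable* if $E_j$ extends holomorphically to $B(x,m^{-80})$ with $|E_j|\le\kappa$, and
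$$\|F(z)-F(x)\|\le\tfrac12\|F(x)\|\qquad\text{for all }z\in B(x,m^{-80}).\tag{7}$$
Apply Lemma 2(ii) to $F$ about every point of $[0,1]^d\setminus Y$, with
$$R=m^{-45},\qquad K=Cn,\qquad\varepsilon=m^{-7}.$$
By the covering principle, the unstable points outside $Y$ have measure $O(nm^{-7})$. So all the unstable points in $[0,1]^d$ have measure $O(m^{-5})$.

**Step 3: substitution of $\theta=\ell\omega$.** Fix $\ell$ with $|\ell|\ge m^{80}$. Let $x$ be a stable point satisfying $(D_N)$. Put $S=\|F(x)\|$, and let $\theta_*$ be a phase at which this maximum is attained. Put $r=n^{-\sigma}$ and $R=3r/|\ell|$.

By $(D_N)$, there is $1\le k\le N$ such that $(\ell+k)x$ is within $r$ of $\theta_*$ in $\mathbb T^d$. Hence there is a real $a$ with
$$(\ell+k)a\equiv\theta_*\pmod{\mathbb Z^d},\qquad|a-x|\le2r/|\ell|.$$
Then $B(x,R/3)\subset B(a,R)$ and, as $n$ is large, $B(a,4R)\subset B(x,m^{-80})$.

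On $B(a,4R)$ consider the holomorphic map
$$G(\omega)=M_n(\omega,\ell\omega,E_j(\omega)).$$
By (4) and (7),
$$\|G(a)\|\ge e^{-CN}\|F(a)(\theta_*)\|\ge\tfrac12e^{-CN}S.$$
Throughout the ball we have $|\operatorname{Im}\ell\omega|\le12r\le h$, and $\|F\|\le2S$ by (7). So (3) gives
$$\|G\|\le2Se^{Cnr}.$$

Lemma 2(i) therefore applies to $G$ with $K=Cn^{1-\sigma}$ and $\varepsilon=\ell^{-2}$. All real $\omega\in B(x,R/3)$ outside a set of measure $C\ell^{-2}R^d$ satisfy
$$\|G(\omega)\|\ge|\ell|^{-10K}\cdot\tfrac12e^{-CN}S\ge|\ell|^{-C_1n^{1-\sigma}}\|F(\omega)\|$$
for a suitable $C_1=C_1(v,d)$. This is (6).

By the covering principle, the stable points of $[0,1]^d$ that satisfy $(D_N)$ and violate (6) for this $\ell$ have measure $O(\ell^{-2})$. The sum over $|\ell|\ge m^{80}$ is $O(m^{-80})$. Together with Step 2, this gives the required bound. ∎

## 5. Proof of Theorem 1

Fix $\omega$ satisfying Proposition 3, and $(D_N)$ for all large $N$. Let $E$ and $\psi$ be as in the theorem. Then $|E|\le\kappa$ and $\gamma=\gamma(\omega,E)>0$. We suppress $\omega,E$ from the notation, so that $S_n=e^{\gamma n+o(n)}$. In this section, $O(\cdot)$ and $o(\cdot)$ may depend on $\omega,E,\psi$.

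Put $\Psi_k=(\psi(k+1),\psi(k))^{\mathsf T}$. Then $\Psi_{\ell+n}=M_n(\ell\omega)\Psi_\ell$. In particular $|\Psi_0|\le S_{|k|}|\Psi_k|$, so
$$\liminf_{|k|\to\infty}|k|^{-1}\log|\Psi_k|\ge-\gamma.$$

For the upper bound we may take $\psi$ real, with $|\Psi_0|=1$. By (5), for all $n$ and $\ell$,
$$|\Psi_\ell|\le\frac{2S_n}{\|M_{2n}((\ell-n)\omega)\|}\max\big(|\Psi_{\ell-n}|,|\Psi_{\ell+n}|\big).\tag{8}$$

**$E$ is close to a finite-volume eigenvalue.** Let $n$ be large, $m=m(n)$ and $p=n^2$. By (3), $\|M_{2p}\|\le CS_{2p}$ on the complex ball of radius $1/p$ about a real phase where $S_{2p}$ is attained. By the Schwarz lemma, $\|M_{2p}\|\ge\frac12S_{2p}$ on a concentric ball of radius $c/p$.

Since $m^{-1/(4d)}=n^{-9/4}<c/p$, property $(D_m)$ provides $\ell_-\in[-m,-1]$ and $\ell_+\in[1,m]$ such that both points $(\ell_\pm-p)\omega$ lie in the smaller ball modulo $\mathbb Z^d$. By (8) at length $p$ and the polynomial bound on $\psi$,
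$$|\Psi_{\ell_\pm}|\le m^{O(1)}S_p/S_{2p}=e^{-\gamma p+o(p)}.$$

Let $I=[\ell_-+1,\ell_+]$. This interval contains $0$ and $1$, so $\|\psi|_I\|\ge1$. Also
$$\|(H_I-E)\psi|_I\|\le|\psi(\ell_-)|+|\psi(\ell_++1)|\le e^{-\gamma n^2/2}.$$
Hence the symmetric matrix $H_I$ has an eigenvalue $E'$ with $|E-E'|\le e^{-\gamma n^2/2}$.

**Distant transfer matrices are large.** By (2), the matrices $M_n(\omega,\theta,E)$ and $M_n(\omega,\theta,E')$ differ by at most $1$ in norm, for all real $\theta$. Both have norm at least $1$, so their norms agree within a factor $2$. Applying (6) at $E'$, we get, for all large $n$,
$$\|M_n(\ell\omega)\|\ge e^{\gamma n-o(n)}\qquad\text{uniformly for }m(n)^{80}\le|\ell|\le m(n)^{82}.\tag{9}$$

**Decay.** Fix $0<\eta<\min(1,\gamma)$. For large $|k|$, choose $n$ with
$$m(2n)^{81}\le|k|\le2\,m(2n)^{81}.$$
If $|\ell-k|\le(1-\eta)|k|$, then $m(2n)^{80}\le|\ell-n|\le m(2n)^{82}$. For all such $\ell$, inequality (8), combined with (9) at length $2n$, gives
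$$|\Psi_\ell|\le e^{-(\gamma-\eta)n}\max\big(|\Psi_{\ell-n}|,|\Psi_{\ell+n}|\big).$$
Start at $\ell=k$, iterate $\lfloor(1-\eta)|k|/n\rfloor$ times, and use the polynomial bound at the final site:
$$|\Psi_k|\le|k|^{O(1)}e^{-(\gamma-\eta)((1-\eta)|k|-n)}.$$
Since $n=o(|k|)$ and $\eta$ is arbitrary, $\limsup|k|^{-1}\log|\Psi_k|\le-\gamma$. This proves Theorem 1. ∎

## Appendix. Positivity at large coupling

The following is [BG, Theorem 2]. Bourgain [B2] later removed the Diophantine condition. We follow the induction on scales of [BG, GS1], with (5) replacing the resolvent identity or the avalanche principle.

**Theorem 4.** *Let $v_0$ be real analytic and nonconstant on $\mathbb T^d$, and let $\omega$ be Diophantine. If $v=\lambda v_0$ with $\lambda>\lambda_0(v_0,\omega)$, then $L(\omega,E)>\frac12\log\lambda$ for all real $E$.*

*Proof.* Let $\lambda\ge e$ and $C_0=2+\max|v_0|$. If $|E|>C_0\lambda$, the solution with $\psi(0)=0$, $\psi(1)=1$ grows by a factor of at least $2\lambda-1$ at each step, and we are done.

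Assume $|E|\le C_0\lambda$. Then (2)–(4) hold with $C\log\lambda$ in place of $C$. From now on, constants and thresholds for $n$ depend only on $v_0$ and $\omega$.

**Most phases are nearly maximal.** Let $S_n$ be attained at $\theta_*$. By the density of orbits, there is $\tau\in(0,\frac12)$ such that, for large $n$, every phase is within $r=n^{-\tau}$ of a point $a=\theta_*-k\omega$ with $1\le k\le\sqrt n$. By (4) and (3),
$$\|M_n(a)\|\ge\lambda^{-C\sqrt n}S_n,\qquad\|M_n\|\le\lambda^{Cnr}S_n\ \text{ on }B(a,8r).$$
Apply Lemma 2(i) with $R=2r$, $K=Cn^{1-\tau}\log\lambda$ and $\varepsilon=n^{-3}$. By the covering principle, for large $n$,
$$\operatorname{mes}\{\theta\in\mathbb T^d:\|M_n(\theta)\|<\lambda^{-n/\log n}S_n\}\le Cn^{-3}.\tag{10}$$
Since $\log\|M_n\|\ge0$, integration gives $L=\gamma$. Taking $\lambda=e$ and $v_0=v/e$, this equality holds on the spectrum for every analytic $v$.

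**Induction step.** Put
$$s_n=\frac{\log S_n}{n\log\lambda}\in[0,C],\qquad b_n=2s_{2n}-s_n.$$
Submultiplicativity gives $s_{2n}\le s_n$, and hence $b_n\le s_n$.

*Claim.* If $n$ is a large power of $2$ and $b_n\ge\frac12$, then there is a power $N\ge n^2$ of $2$ with $b_N\ge b_n-C_2/\log n$.

By (10) and a union bound, some $\theta$ satisfies
$$\|M_{2n}(\theta+jn\omega)\|\ge\lambda^{-2n/\log n}S_{2n}\qquad(0\le j<n^2).$$
Let $w_j=M_{jn}(\theta)w_0$, where the real unit vector $w_0$ is chosen so that $|w_1|\ge1$. By (5), for $1\le j\le n^2$,
$$|w_j|\le\delta\max(|w_{j-1}|,|w_{j+1}|),\qquad\delta=2\lambda^{-n(b_n-2/\log n)}<1.$$
Since $|w_1|\ge|w_0|$, induction gives $|w_{j+1}|\ge|w_j|/\delta$. Thus $S_{n^3}\ge\delta^{-(n^2-1)}$, and so
$$s_{n^3}\ge b_n-C/\log n.$$
The differences $s_N-s_{2N}$, for $N=n^2,2n^2,4n^2,\dots,n^3/2$, sum to at most $C$. One of them is therefore at most $C/\log n$. For that $N$,
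$$b_N=s_{2N}-(s_N-s_{2N})\ge s_{n^3}-C/\log n.$$
This proves the claim.

**Initial scale.** Fix a power $n_0$ of $2$ large enough for the claim, with $2C_2/\log n_0<\frac14$. Let $t=E/\lambda\in[-C_0,C_0]$. For fixed $n$,
$$\lambda^{-n}S_n=\max_\theta\prod_{k=1}^n|t-v_0(\theta+k\omega)|+O_n(\lambda^{-1}).$$
The maximum is continuous in $t$. It is positive, because a product of nonzero analytic functions is nonzero. Hence $s_n\to1$ as $\lambda\to\infty$, uniformly in $t$, and $b_{n_0}>0.9$ for large $\lambda$.

Iterating the claim gives scales $n_{i+1}\ge n_i^2$ with total loss at most $2C_2/\log n_0<\frac14$. So $s_{n_i}\ge b_{n_i}>0.65$ for all $i$, and $L=\gamma\ge0.65\log\lambda$. ∎
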